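\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{examples}[subsubsection]{Examples}
\newtheorem{question}[subsubsection]{Question}

\def\Mod{{\sf Mod}}
\def\repo{{\sf Rep}^{\rm o}}
\def\coend{{\sf Coend}}
\def\Aut{{\bf Aut}^{\otimes}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Spec{{\sf Spec}\,}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\diag{{\rm diag}}
\def\cA{\mathcal A}
\def\cI{\mathcal I}
\def\cT{\mathcal T}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fv{\mathfrak v}
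\def\eps{\varepsilon}

\begin{document}
\title{Tannakian duality beyond Dedekind rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duong and Hai proved that over a Dedekind ring flat affine group schemes are dual to Tannakian lattices. We determine all commutative rings over which this duality holds: they are the coherent rings of weak dimension at most two in which every flat idempotent ideal is generated by idempotents. When the condition on the dimension or the condition on ideals fails, we construct a non-trivial flat affine group scheme whose finite projective representations are all trivial. In particular, Tannakian reconstruction holds for all flat affine group schemes over a valuation ring exactly when no non-zero prime ideal is idempotent. For those of finite type it holds over every valuation ring. We also show that reconstruction can fail over a non-coherent domain whose local rings are regular of dimension at most two.
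\end{abstract}

\maketitle
\parskip4pt

\section*{Introduction}

Over a field, an affine group scheme carries the same information as its tensor category of finite dimensional representations with the forgetful functor \cite{SR}. For a flat affine group scheme $G$ over a ring $R$, the dualizable representations are those on finite projective modules. They form a rigid tensor category $\repo(G)$, with forgetful functor $\omega_G$. A duality over $R$ requires two statements:
\begin{itemize}
\item[-] {\em recognition}, which describes the pairs $(\repo(G),\omega_G)$ by axioms;
\item[-] {\em reconstruction}, which says that $G\to\Aut(\omega_G)$ is an isomorphism. We then call $G$ {\em reconstructible}.
\end{itemize}
For a Dedekind ring, Duong and Hai \cite[Thm.~2.3.2]{DH} obtained such a duality, building on work of Serre, Saavedra and Wedhorn. They call the resulting categories Tannakian lattices. Our aim is to find the exact range of validity of their duality.

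Sch\"appi \cite{Sch} has proved a recognition theorem over an arbitrary ring, and we shall use it. The open part is reconstruction. Over a regular Noetherian ring of dimension at most two, one obtains enough projective representations from Serre's finiteness theorem \cite{Se} by taking reflexive hulls; see \cite[\S2]{Th} and \cite[VI$_{\rm B}$, \S13]{SGA3}. Zhao \cite{Zh} showed that a reductive group scheme is reconstructible if and only if its radical is isotrivial, so that reconstruction fails over a nodal curve. Wedhorn \cite[5.17]{We} stated that all flat affine group schemes over a valuation ring are reconstructible. Zhao \cite[\S2.3]{Zh} pointed out a gap in the proof, and recovered the statement for reductive groups, their parabolic subgroups and the unipotent radicals of these.

Our main result, Theorem \ref{main}, is that {\em the duality holds over a commutative ring $R$ if and only if $R$ is coherent, has weak dimension at most two, and satisfies the condition}
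\begin{itemize}
\item[(Id)] {\em every flat ideal $I$ with $I^2=I$ is generated by idempotent elements.}
\end{itemize}
Coherence is forced by the axiom that a lattice has kernels. The other two conditions are independent of any choice of axioms: if one of them fails, some non-trivial flat $G$ has the same finite projective representations as the trivial group. The rings in the theorem can have any finite Krull dimension. A valuation ring is among them if and only if it has no non-zero idempotent prime ideal. Thus Wedhorn's statement is true for these valuation rings and false for all others. Without (Id), the lattices over a coherent ring of weak dimension at most two correspond exactly to the pro-algebraic flat group schemes (Theorem \ref{proalg}).

Section \ref{S1} collects facts on comodules and rings. In Section \ref{S2} we define Tannakian lattices over any ring and state the results.

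Reconstruction is proved in Section \ref{S3}. Over a non-Noetherian ring a comodule need not be a union of finitely generated subcomodules. We show that it is such a union over a Pr\"ufer domain satisfying (Id), and we reduce weak dimension two to this case by means of a Kronecker function ring.

In Section \ref{S4} we construct the group schemes without representations and complete the proof of the main theorem.

One may hope that, for reconstruction alone, coherence can be dropped from the criterion. This is true whenever the weak dimension is different from two (Corollary \ref{dich}). In Section \ref{S5} we show that it is false in weak dimension two. We do not have a criterion for reconstruction over the non-coherent rings of that dimension.

\section{Preliminaries}\label{S1}

Rings are commutative, except for the associative algebras built in Section \ref{S4}. ``Finite'' means finitely generated as a module, and $M^\vee=\Hom_R(M,R)$. Tensor categories are essentially small, additive, $R$-linear and symmetric monoidal. Tensor functors preserve these structures.

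\subsection{Comodules}

\subsubsection{}\label{serre}
Let $L$ be a flat $R$-coalgebra and $(F,\rho)$ a right comodule. Kernels of comodule maps, sums of subcomodules and finite intersections of subcomodules are subcomodules. We call $F$ {\em locally finite} if it is the sum of its finite subcomodules.

We recall a construction of Serre \cite[\S1]{Se}. Given a finite submodule $X\subset F$, choose a finite submodule $X'\subset F$ with $\rho(X)\subset X'\otimes L$. The kernel $F'$ of the comodule map $F\to(F/X')\otimes L$ is a subcomodule, and the counit shows that
$$X\subset F'\subset X'.$$
In particular, over a Noetherian ring all comodules are locally finite.

\begin{lemma}\label{ext}
An extension of locally finite comodules is locally finite. A comodule which is not locally finite has a non-zero quotient without non-zero finite subcomodules.
\end{lemma}
\begin{proof}
Suppose that $F_0\subset F$ and $F/F_0$ are locally finite, and let $x\in F$. There is a finite submodule $X\ni x$ such that $X+F_0$ is a subcomodule. Then $\rho(X)\subset(X+Y)\otimes L$ for a finite submodule $Y\subset F_0$, which we may enlarge to a finite subcomodule. Now $X+Y$ is a finite subcomodule containing $x$. For the second claim, divide by the sum of all finite subcomodules and use the first.
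\end{proof}

\subsection{The reconstruction map}

\subsubsection{}\label{aut}
Let $\omega:\cT\to\Mod(R)$ be a tensor functor on a rigid tensor category. The group functor $\Aut(\omega)$ is represented by the Hopf algebra $\coend(\omega)$, the cokernel of the natural map
\begin{equation}\label{coend}
\bigoplus_{X,Y}\omega(Y)^\vee\otimes\Hom(X,Y)\otimes\omega(X)\longrightarrow\bigoplus_X\omega(X)^\vee\otimes\omega(X).
\end{equation}
We call an affine group scheme {\em pro-algebraic} if it is a cofiltered limit of affine group schemes of finite type, which need not be flat. The group $\Aut(\omega)$ is pro-algebraic, since it is an intersection of closed subgroups of $\prod_X\GL(\omega(X))$, each defined by a condition on finitely many factors.

\subsubsection{}\label{union}
Let $G$ be a flat affine group scheme and $L=R[G]$. Then $G$ is reconstructible if and only if the map $\varinjlim_{P\to L}P\to L$ is bijective, the colimit being taken over all comodule maps $P\to L$ with $P$ finite projective (\cite[Thm.~1.3.2]{Sch}, \cite[Prop.~2.1.2]{Zh}). This holds if $L$ is a directed union of finite projective subcomodules, because these are then cofinal.

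\subsection{Conditions on the base ring}

\subsubsection{}\label{kernels}
Consider the kernels of maps between finite projective $R$-modules. They are the modules $M^\vee$ with $M$ finitely presented. The weak (global) dimension of $R$ is at most two if and only if they are all flat. The ring is coherent if and only if they are all finite, and then they are finitely presented. So $R$ is coherent of weak dimension at most two if and only if these kernels are all finite projective.

Weak dimension at most one means that the local rings are valuation rings. The domains with this property are the Pr\"ufer domains. They are coherent, and torsion-free modules over them are flat; see \cite{Gl}. For primes $\fv\subset\fm$ of a Pr\"ufer domain one has, inside the fraction field,
\begin{equation}\label{divided}
\fv R_\fm=\fv R_\fv .
\end{equation}

\begin{lemma}\label{discrete}
A domain $R$ such that $\fp R_\fp$ is finitely generated for each prime $\fp$ satisfies {\rm(Id)}. If a Pr\"ufer domain satisfies {\rm(Id)}, then each $\fp R_\fp$ is principal.
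\end{lemma}
\begin{proof}
Suppose $I=I^2$ with $I\neq0,R$, and let $\fp$ be minimal over $I$. For some $n$ we have $\fp^nR_\fp\subset IR_\fp=I^{n+1}R_\fp\subset\fp^{n+1}R_\fp$, which contradicts Nakayama's lemma.

The maximal ideal of a valuation ring is principal or idempotent. If $R$ is Pr\"ufer and $\fp R_\fp$ is not principal, \eqref{divided} therefore gives $\fp^2=\fp$. As $\fp$ is flat and non-zero, (Id) fails.
\end{proof}

\subsubsection{}
For a prime $\fp$, let $\fn$ be the ideal generated by the idempotents in $\fp$. The ring $R/\fn$ is the {\em Pierce stalk} at $\fp$. It is the localization $\varinjlim Re$ of $R$ at the idempotents $e\notin\fp$, and $R_\fp$ is a localization of it.

\begin{lemma}\label{pierce}
Condition {\rm(Id)} passes to Pierce stalks. The Pierce stalks of $R$ are coherent domains of weak dimension at most two in each of the following cases:
\begin{itemize}
\item[(i)] $R$ is coherent of weak dimension at most two;
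\item[(ii)] $R$ has weak dimension at most one and satisfies {\rm(Id)}.
\end{itemize}
\end{lemma}
\begin{proof}
Both $\fn$ and $R/\fn$ are flat over $R$, and $\fn^2=\fn$. Hence the preimage of a flat idempotent ideal of $R/\fn$ is flat and idempotent. This proves the first claim.

In case (i), the annihilator of $a\in R$ is finite projective. At each prime it is zero or contains a non-zero-divisor, and in the second case $a$ vanishes there. So it is locally $0$ or $R$, and hence equals $Re$ for an idempotent $e$. If $ab=0$, then $a=a(1-e)$ and $b=be$, so $a\in\fn$ or $b\in\fn$. If $ab\in\fn$, apply this to $a$ and $be'$, where $e'\notin\fp$ is an idempotent killing $ab$. Thus $\fn$ is prime.

In case (ii), the kernel of $R\to R_\fp$ is a minimal prime. It is locally $0$ or $R$, as the local rings are domains. By (Id) it is generated by idempotents, so it equals $\fn$. Thus $R/\fn$ is a Pr\"ufer domain.
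\end{proof}

\section{Duality for Tannakian lattices}\label{S2}

\subsection{Tannakian lattices over a ring}

\begin{definition}\label{lattice}
A {\em Tannakian lattice} over $R$ is a rigid tensor category $\cT$ with kernels, together with a tensor functor $\omega:\cT\to\Mod(R)$ which preserves kernels and reflects isomorphisms.
\end{definition}

The recognition statement is a special case of Sch\"appi's theorem.

\begin{proposition}\label{recog}
If $(\cT,\omega)$ is a Tannakian lattice, then $G=\Aut(\omega)$ is flat and $\omega$ induces an equivalence $\cT\simeq\repo(G)$.
\end{proposition}
\begin{proof}
By \cite[Thm.~1.3.4]{Sch} the conclusion holds for a tensor functor $\omega$ on a rigid tensor category under three conditions: (a) $\omega$ is faithful and reflects isomorphisms; (b) its category of elements is cofiltered; (c) if the cokernel of $\omega(f)$ is finite projective, then $f$ has a cokernel and $\omega$ preserves it.

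If $\omega(f)=0$, the inclusion of $\ker f$ is an isomorphism, so $f=0$. This gives (a). Condition (b) holds since $\cT$ has finite limits and $\omega$ preserves them. Finally $(\ker f^\vee)^\vee$ is a cokernel of $f$, and $\omega$ sends it to the double dual of the cokernel of $\omega(f)$. This gives (c).
\end{proof}

\subsubsection{}
Over a Dedekind ring, Definition \ref{lattice} is equivalent to \cite[Def.~2.2.2]{DH}. Indeed, let $f$ be a morphism in a lattice in the sense of \cite{DH}, with $\omega(f)$ invertible. By \cite[Lem.~2.2.6]{DH} it becomes invertible over the fraction field, and by \cite[Lem.~2.2.5]{DH} its inverse lies in $\cT$. The converse follows from Proposition \ref{recog} and \cite[2.2.7]{DH}.

\subsection{Tannakian duality}

\subsubsection{}
We say that {\em Tannakian duality holds over $R$} if, for every flat affine group scheme $G$ over $R$, the pair $(\repo(G),\omega_G)$ is a Tannakian lattice and $G$ is reconstructible. By Proposition \ref{recog}, this means that $\repo$ and $\Aut$ are mutually inverse constructions between flat affine group schemes and Tannakian lattices.

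We call a flat affine group scheme {\em invisible} if it is non-trivial and acts trivially on each of its finite projective representations. Such a group scheme is not reconstructible.

\begin{theorem}\label{main}
Let $R$ be a commutative ring.
\begin{itemize}
\item[(i)] Tannakian duality holds over $R$ if and only if $R$ is coherent, has weak dimension at most two, and satisfies {\rm(Id)}.
\item[(ii)] If $R$ has weak dimension greater than two, or does not satisfy {\rm(Id)}, there is an invisible group scheme over $R$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{proalg}
Let $R$ be coherent of weak dimension at most two, for instance a valuation ring. A flat affine group scheme over $R$ is reconstructible if and only if it is pro-algebraic. Hence Tannakian lattices over $R$ are dual to pro-algebraic flat affine group schemes.
\end{theorem}

\begin{corollary}\label{dich}
Suppose that $R$ is coherent, or that its weak dimension is different from two. The following are equivalent:
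\begin{itemize}
\item[(a)] every flat affine group scheme over $R$ is reconstructible;
\item[(b)] there is no invisible group scheme over $R$;
\item[(c)] $R$ has weak dimension at most two and satisfies {\rm(Id)}.
\end{itemize}
\end{corollary}

The proofs occupy the next two sections and are concluded in \ref{conclusion}.

\begin{examples}
(i) Noetherian rings satisfy (Id). Among them, the duality holds exactly for the regular rings of dimension at most two.

(ii) By Lemma \ref{discrete} and its proof, the duality holds over a Pr\"ufer domain if and only if every $\fp R_\fp$ is principal, that is, no non-zero prime is idempotent. It holds over valuation rings with value group $\mathbb Z^n$, ordered lexicographically. It fails over $\mathcal O_{\mathbb C_p}$. Over the ring of integers of an algebraic extension of $\mathbb Q$, it holds if and only if every prime has finite ramification index.

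(iii) If the duality holds over a Pr\"ufer domain $R$, it holds over $R[x]$. This ring is coherent of weak dimension at most two \cite[Ch.~7]{Gl}, and the first part of Lemma \ref{discrete} applies to it.
\end{examples}

\section{Local finiteness and reconstruction}\label{S3}

\subsection{Comodules over Pr\"ufer domains}

\begin{proposition}\label{prufer}
Let $R$ be a Pr\"ufer domain satisfying {\rm(Id)} and let $L$ be a flat $R$-coalgebra. Every $L$-comodule is locally finite.
\end{proposition}
\begin{proof}
By Lemma \ref{discrete} the hypothesis says that each $\fv R_\fv$ is principal, so it passes to quotients by prime ideals. It implies the ascending chain condition on primes: if $\fv$ is the union of a chain of primes, some member contains a generator of $\fv R_\fv$ and hence equals $\fv$.

Suppose the claim is false. Choose a prime $\fp$ maximal among those which kill a comodule that is not locally finite, and replace $R,L$ by $R/\fp,L/\fp L$. Now every comodule killed by a non-zero prime is locally finite. By Lemma \ref{ext}, so is every comodule killed by a power of such a prime. We show that all torsion comodules and all torsion-free comodules are locally finite. By Lemma \ref{ext} this is a contradiction.

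{\em Torsion comodules.} It suffices to treat comodules killed by an element $f\neq0$. By Lemma \ref{ext} we have to find a non-zero finite subcomodule in any such comodule $F\neq0$. Choose a maximal ideal $\fm$ with $F_\fm\neq0$, and a prime $\fv\subset\fm$ minimal over $f$. As $\fv R_\fv$ is principal, there is an $n\geq2$ with $\fv^{n-1}R_\fv\subset fR_\fv$. For every maximal ideal $\fm'\supset\fv$, equation \eqref{divided} gives
$$\fv^nR_{\fm'}=\fv^nR_\fv\subset f\fv R_\fv\subset fR_{\fm'},$$
so $(\fv^nF)_{\fm'}=0$. Hence each finite submodule of $\fv^nF$ is killed by an element of $1+\fv$.

The comodule $F/\fv^nF$ is locally finite and is non-zero at $\fm$. So there is a finite submodule $X\subset F$ with $X_\fm\neq0$ such that $X+\fv^nF$ is a subcomodule. We have $\rho(X)\subset(X+Y)\otimes L$ for a finite submodule $Y\subset\fv^nF$. Choose $h\in1+\fv$ with $hY=0$. Then $\rho(hX)\subset hX\otimes L$, and $(hX)_\fm=X_\fm\neq0$. Thus $hX$ is the required subcomodule.

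{\em Torsion-free comodules.} Let $F$ be torsion-free, let $x\in F$, and let $K$ be the fraction field. The element $x$ lies in a finite dimensional subcomodule of $F\otimes K$. Intersecting it with $F$, we may assume that $F$ has finite rank. Choose a finite submodule $X\ni x$ spanning $F\otimes K$, and take $X\subset F'\subset X'$ as in \ref{serre}. There is an $f\neq0$ with $fX'\subset X$, so that $fF'\subset X$. By the torsion case, $X/fF'$ lies in a finite subcomodule $F''/fF'$ of $F'/fF'$. Both $X$ and $F''/X$ are finite, so $F''$ is a finite subcomodule containing $x$.
\end{proof}

\subsection{Descent from the Kronecker function ring}

In this subsection $R$ is a coherent domain of weak dimension at most two, with fraction field $K$.

\subsubsection{}
We recall a construction of Krull, see \cite[\S32]{Gi}. If $\fa$ is a non-zero finite fractional ideal, then by \ref{kernels} $\fa^{\vee\vee}$ is the smallest invertible fractional ideal containing $\fa$. Its formation commutes with localization. In particular, greatest common divisors exist in the local rings of $R$. For $0\neq h\in K[T]$ put $c(h)=\fa^{\vee\vee}$, where $\fa$ is generated by the coefficients of $h$. Gauss' lemma, applied locally, gives $c(hh')=c(h)c(h')$. So $c$ extends multiplicatively to $K(T)^\times$, and we put
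$$B=\{0\}\cup\{h\in K(T)^\times\mid c(h)\subset R\}.$$
This is a subring containing $R[T]$, and $B\cap K=R$. For non-zero polynomials $h,h'$ and $n>\deg h$ we have $hB+h'B=(h+T^nh')B$. Hence every finite ideal of $B$ is principal, and $B$ is a Pr\"ufer domain.

\begin{lemma}\label{kron}
If $R$ satisfies {\rm(Id)}, so does $B$.
\end{lemma}
\begin{proof}
Let $J=J^2$ be a non-zero ideal of $B$. The ideals $c(h)$, $0\neq h\in J$, form a directed family, so their union $I$ is a non-zero flat ideal of $R$. Each such $h$ lies in $u^2B$ for some $u\in J$, whence $c(h)\subset c(u)^2$. So $I=I^2$, and (Id) gives $I=R$. Then $c(h)=R$ for some $h\in J$, and $h$ is a unit of $B$.
\end{proof}

\begin{lemma}\label{descent}
Let $L$ be a flat $R$-coalgebra. Suppose that the $B$-coalgebra $L_B=B\otimes L$ is locally finite as a comodule over itself. Then $L$ is a directed union of finite projective subcomodules.
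\end{lemma}
\begin{proof}
By flatness $L_B$ and $L_K$ embed in $L_{K(T)}$, and their intersection is $L$. Let $\Lambda\subset L_B$ be a subcomodule which is finite over $B$. Both $\Lambda$ and $L$ are $L$-subcomodules of $L_B$. Hence
$$P=\Lambda\cap L=\Lambda\cap L_K$$
is a subcomodule of $L$. These subcomodules form a directed family with union $L$. It remains to show that $P$ is finite projective.

Let $V\subset L_K$ be the $K$-span of $P$. It is finite dimensional, since $V\otimes_KK(T)$ embeds in $K(T)\Lambda$, and $P=\Lambda\cap V$. The $B$-module $\Lambda$ is finite and torsion-free, hence free. Let $\lambda_i$ be the coordinates on $K(T)\Lambda$ given by a basis of $\Lambda$. On $V$ we can write
$$\lambda_i=u^{-1}\sum_j\lambda_{ij}T^j,\qquad 0\neq u\in K[T],\quad\lambda_{ij}\in V^*=\Hom_K(V,K).$$
The $\lambda_{ij}$ have no common zero except $0$, so they span $V^*$. For $x\in V$, we have $\lambda_i(x)\in B$ if and only if $\lambda_{ij}(x)\in c(u)$ for all $j$. Therefore $P=M^\vee$, where $M=\sum_{i,j}c(u)^{-1}\lambda_{ij}\subset V^*$. By coherence $M$ is finitely presented, and \ref{kernels} applies.
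\end{proof}

\subsection{Reconstruction}

\begin{proposition}\label{recon}
Suppose that the Pierce stalks of $R$ are coherent domains of weak dimension at most two. Let $G$ be a flat affine group scheme over $R$. If $R$ satisfies {\rm(Id)}, or if $G$ is pro-algebraic, then $G$ is reconstructible.
\end{proposition}
\begin{proof}
Put $L=R[G]$, and let $R'=\varinjlim Re$ be a Pierce stalk. A finite projective comodule over $R'$ is given by finitely many elements subject to finitely many equations. So it comes from a finite projective comodule over some $Re$, which is also one over $R$. By flatness, the Hom modules of $\repo(G)$ commute with the base change to $R'$. Thus \eqref{coend} gives $\coend(\omega_G)\otimes R'=\coend(\omega_{G_{R'}})$. The bijectivity of $\coend(\omega_G)\to L$ can be checked on Pierce stalks. By Lemma \ref{pierce} we may therefore assume that $R$ is a coherent domain of weak dimension at most two.

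By \ref{union} and Lemma \ref{descent}, it suffices to show that $L_B$ is locally finite. Under (Id) this follows from Lemma \ref{kron} and Proposition \ref{prufer}.

Suppose that $G$ is pro-algebraic. Then $L_B$ is a union of images $L'$ of Hopf $B$-algebras of finite type. Each $L'$ is torsion-free, hence flat. So $L'\otimes_BL'$ embeds in $L_B\otimes_BL_B$, and $L'$ is a Hopf subalgebra. A flat algebra of finite type over a domain is finitely presented \cite[I, Cor.~3.4.7]{RG}. By \cite[8.8.2, 11.2.6]{EGA}, $L'$ is the base change of a flat Hopf algebra over a Noetherian subring of $B$. The latter is locally finite by \ref{serre}. Hence so are $L'$ and $L_B$.
\end{proof}

\section{Group schemes without representations}\label{S4}

\subsection{Idempotent ideals}

Both constructions of this subsection modify the augmentation ideal of a Hopf algebra. The first is modelled on \cite[VI$_{\rm B}$, 11.10.1]{SGA3}, see also \cite[Ex.~3.1.3]{DH}. The second resembles the functor $(-)_{!!}$ of almost ring theory \cite{GR}.

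\begin{lemma}\label{loc}
If there is an invisible group scheme over a localization $R'$ of $R$, there is one over $R$.
\end{lemma}
\begin{proof}
Let $L'=R'\oplus L^+$ be its Hopf algebra, with augmentation ideal $L^+\neq0$. The tensor powers of $L^+$ over $R$ and over $R'$ agree. So the product and the antipode of $L^+$, and the map $x\mapsto\Delta(x)-x\otimes1-1\otimes x\in L^+\otimes L^+$, make $L=R\oplus L^+$ a flat Hopf $R$-algebra. A coaction of $L$ on a finite projective module $P$ has the form $x\mapsto x\otimes1+\theta(x)$ with $\theta:P\to P\otimes L^+$. The $R'$-linear extension of $\theta$ defines a coaction of $L'$ on $P\otimes R'$. Hence $\theta=0$.
\end{proof}

\begin{proposition}\label{idem}
If $R$ does not satisfy {\rm(Id)}, there is an invisible group scheme over $R$.
\end{proposition}
\begin{proof}
Let $I$ violate (Id), and let $I_0$ be the ideal generated by the idempotents in $I$. The ring $R/I_0$ is a localization of $R$, and $I/I_0$ is a non-zero flat idempotent ideal of it. This ideal contains no non-zero idempotent. Indeed, if $x\in I$ and $x^2-x\in I_0$, then $(1-e)x$ is idempotent for some idempotent $e\in I$, so $x\in I_0$. By Lemma \ref{loc} we may assume $I_0=0$. Put
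$$L=R\oplus I\cdot(t-1)R[t^{\pm1}]\ \subset\ R[t^{\pm1}]=R[\mathbf G_m].$$
This subalgebra is flat, so $L\otimes L$ embeds in $R[\mathbf G_m]\otimes R[\mathbf G_m]$. Since $I=I^2$, it is a Hopf subalgebra, and $L\neq R$.

A finite projective $L$-comodule is in particular a representation $P=\bigoplus P_n$ of $\mathbf G_m$. For $n\neq0$, the coefficient of $t^n$ in an element of $L$ lies in $I$. Hence $P_n=IP_n$, and the trace ideal of $P_n$ is contained in $I$. That ideal is generated by an idempotent, so it is zero and $P_n=0$.
\end{proof}

\subsection{A tower of algebras}

Until the end of \ref{reps}, $R$ is a local ring of weak dimension greater than two, and $S$ denotes a commutative $R$-algebra.

\subsubsection{}\label{pairing}
By \ref{kernels} there is a finitely presented $M$ such that $M^\vee$ is not flat. By the equational criterion of flatness, there is a map $N\to M^\vee$, with $N$ finitely presented, which does not factor through a finite free module. We regard it as a pairing $\beta:M\times N\to R$. Choose generators $\mu_1,\dots,\mu_s$ of $M$ and $\nu_1,\dots,\nu_s$ of $N$, and put $\beta_{ij}=\beta(\mu_i,\nu_j)$.

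We shall build an algebra with idempotents $a_0,a_1,\dots$, almost all of which act as zero in any finite projective representation. If $a_{n+1}$ acted as zero and $a_n$ did not, we would obtain a factorization of $N\to M^\vee$. So they will all act as zero.

\subsubsection{}\label{adjoin}
Let $C$ be an associative $R$-algebra, finite and free as a module. Let $e\in C$ be an idempotent and $\sigma$ an $r\times r$ matrix over $eCe$. Consider the left module $Y=(Ce)^r$ with standard generators $y_i=ey_i$, and the right module $X=(eC)^r$ with standard generators $x_j=x_je$. The rule $y_ix_j=\sigma_{ij}$ defines a bimodule map $Y\otimes_RX\to C$. We form the ring of the corresponding Morita context,
$$C[e,\sigma]=\begin{pmatrix}C&Y\\ X&Ru\oplus(X\otimes_CY)\end{pmatrix}.$$
Here $u$ is the unit of the lower right corner, $xy=x\otimes y$, and the remaining products are determined by associativity; for example $y(x\otimes y')=(yx)y'$. This algebra is again finite and free over $R$. We call $u$ its {\em new idempotent}. The coefficient of $u$ is an algebra map $C[e,\sigma]\to R$, which we call the {\em new character}.

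\subsubsection{}\label{tower}
Start with $C_0=R$ and $a_0=1$. Given $C_n$ and $a_n$, put
$$A_n=C_n[a_n,(\beta_{ij}a_n)],\quad\text{with new idempotent }b_n.$$
Let $1_n$ be the unit of $A_n$. Choose finite generating sets of the relations $\sum\xi_i\mu_i=0$ in $M$ and $\sum\eta_j\nu_j=0$ in $N$. Let $r_1,\dots,r_d\in A_n$ be the corresponding elements $\sum\xi_iy_i$ and $\sum\eta_jx_j$. Put
$$C_{n+1}=A_n[1_n,\diag(r_1,\dots,r_d)],\quad\text{with new idempotent }a_{n+1}.$$
Each algebra is a corner of the next, and $1_n=\sum_{i\leq n}(a_i+b_i)$.

Let $J_n\subset A_n$ be the two-sided ideal generated by the $r_k$. To describe it, let $c$ be the unit of $C_n$, and let $X,Y$ be the modules used to define $A_n$. Let $Y'\subset Y$ and $X'\subset X$ be the $C_n$-submodules generated by the $r_k$ of the two kinds. Since $\beta$ is defined on $M\times N$, we have $Y'X=0$ and $YX'=0$. Hence $Y'A_n=Y'$ and $A_nX'=X'$. It follows that $J_n=J'+J''$, with two-sided ideals
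\begin{equation}\label{ideals}
J'=(A_nc)Y',\qquad J''=X'(cA_n),\qquad J'c=0=cJ''.
\end{equation}
In particular $J'$ and $J''$ have square zero, $J_n$ is nilpotent, and $cJ_nc=0$. Put $\bar A_n=A_n/J_n$.

\subsubsection{}
Consider the linear projection $\gamma:A_{n+1}\to A_n$, $z\mapsto1_nz1_n$. It kills $J_{n+1}$, by \eqref{ideals} at level $n+1$. Moreover
$$\gamma(zz')-\gamma(z)\gamma(z')=1_nz(a_{n+1}+b_{n+1})z'1_n\ \in\ 1_nC_{n+1}a_{n+1}C_{n+1}1_n=J_n .$$
Hence $\gamma$ induces an algebra map $\bar A_{n+1}\to\bar A_n$ which factors linearly through the free module $A_n$. We obtain a functor
$$\cA(S)=\varprojlim\bar A_n\otimes S=\varprojlim A_n\otimes S.$$
The first description makes $\cA(S)$ an associative $S$-algebra. The second shows that $\cA$ is an affine space of countable dimension. We write $z_n\in A_n\otimes S$ for the components of $z\in\cA(S)$. The image of $z$ in $\bar A_{n+1}\otimes S$ determines $z_n$. The corner inclusions give multiplicative, non-unital embeddings $A_n\otimes S\subset\cA(S)$.

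The new character of $A_n$ kills $J_n$ and so defines an algebra map $\pi_n:\cA(S)\to S$. We have $\pi_n(a_i)=0$ for all $i$, $\pi_n(b_n)=1$, and $\pi_n(b_i)=0$ for $i\neq n$. Let $\cI(S)=\bigcap_n\ker\pi_n$, so that $\cA(S)=\cI(S)\oplus\prod_nSb_n$. By construction, $A_n$ is spanned by the $b_i$ and the ideal generated by the $a_i$. Therefore the image $I_n(S)$ of $\cI(S)$ in $\bar A_n\otimes S$ satisfies
\begin{equation}\label{In}
I_n(S)=(a_0,\dots,a_n)=I_n(S)^2,\qquad\bar A_n\otimes S=I_n(S)\oplus\bigoplus_{i\leq n}Sb_i .
\end{equation}

\subsection{The group scheme}

\subsubsection{}
Let $H(S)=\GL_3(\cA(S))$. Since $J_n$ is nilpotent, a matrix $g$ over $\cA(S)$ is invertible if and only if every $g_n$ is. This is the condition that the determinant of $g_n$ on the free $S$-module $(A_n\otimes S)^3$ be a unit. So $H$ is an affine group scheme, and $R[H]$ is a localization of a polynomial ring. In particular $H$ is flat.

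Let $U_n(S)$ be the kernel of $H(S)\to\GL_3(\bar A_n\otimes S)$. We write $E_{ij}$ for the matrix units and $e_{ij}(z)=1+zE_{ij}$ for $i\neq j$. For distinct $i,h,j$ we have
\begin{equation}\label{comm}
[zE_{ih},z'E_{hj}]=zz'E_{ij},\qquad[e_{ih}(z),e_{hj}(z')]=e_{ij}(zz'),
\end{equation}
the first bracket being additive and the second multiplicative.

\subsubsection{}\label{group}
Let $C_n$ act on $R$ by its new character (by the identity if $n=0$), and put $V_n=A_nc\otimes_{C_n}R=R\oplus R^s$. On this $A_n$-module, $a_n$ and $b_n$ act as the two projections, and the earlier $a_i,b_i$ act as zero. For $g\in H(S)$ put
$$\delta_n(g)=\det\big(g_n\mid(V_n\otimes S)^3\big)\cdot\det(\pi_n(g))^{-s}.$$
We claim that $\delta_n$ is a character of $H$ which is trivial on $U_n$. It suffices to show that a matrix over $A_n\otimes S$ congruent to $1$ modulo $J_n$ has determinant $1$ on $(V_n\otimes S)^3$. Such a matrix is a product of one congruent to $1$ modulo $J'$ and one congruent to $1$ modulo $J''$. By \eqref{ideals}, each factor has the form $1+vw$ for rectangular matrices $v,w$ with $wv=0$. The claim follows from $\det(1+vw)=\det(1+wv)$.

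The homomorphism $\kappa=(\delta_n,\pi_n)_n:H\to\prod_n(\mathbf G_m\times\GL_3)$ has the homomorphic section
$$\iota\big((t_n,h_n)_n\big)=\sum_n\big(\diag(t_n,1,1)a_n+h_nb_n\big).$$
Put $G=\ker\kappa$. The map $g\mapsto g\,\iota(\kappa(g))^{-1}$ is a retraction of pointed schemes $H\to G$. So $R[G]$ is a direct summand of $R[H]$, and $G$ is flat. By \eqref{comm}, $G(S)$ contains $e_{ij}(z)$ for all $z\in\cI(S)$.

\begin{lemma}\label{gen}
Let $S$ be local. For every $n$, the group $G(S)$ is generated by $G(S)\cap U_n(S)$ and the elements $e_{ij}(z)$ with $z\in\cI(S)$.
\end{lemma}
\begin{proof}
We use two facts on a semilocal ring $\Lambda$ \cite[III.2.8, V.9.1]{Ba}: if $\Lambda v+\Lambda w=\Lambda$, then $v+\Lambda w$ contains a unit; and $\GL_3(\Lambda)/E_3(\Lambda)=K_1(\Lambda)$, where $E_3$ is the elementary subgroup. We also use that, over any ring, invertible matrices $1+vw$ and $1+wv$ have the same class in $K_1$.

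In the notation of \ref{adjoin}, we claim that $K_1(C[e,\sigma]\otimes S)$ is generated by the image of $K_1(C\otimes S)$ and the units $1+(t-1)u$ with $t\in S^\times$. This group is generated by units, as the ring is semilocal. For $x\in X\otimes S$ and $y\in Y\otimes S$, the units $1+x=1+ux$ and $1+y=1+yu$ have trivial class, since $xu=uy=0$. Given any unit, the first fact allows us to make its upper left entry invertible by left multiplication with some $1+y$. Further multiplications by units $1+x$ and $1+y$ make it diagonal. Its lower right entry is then $t(u+vw)$, with $v$ a row over $X\otimes S$ and $w$ a column over $Y\otimes S$. The matrix $wv$ has entries in $C\otimes S$, so the class of $1+vw$ comes from $K_1(C\otimes S)$. This proves the claim.

By induction, every class in $K_1(A_n\otimes S)$ is represented by a unit $t=\sum_{i\leq n}(t_ia_i+t_i'b_i)$ with $t_i,t_i'\in S^\times$. Hence any $g\in G(S)$ is congruent modulo $U_n(S)$ to a product of elementary matrices over $\cA(S)$ and a matrix $\diag(t+1-1_n,1,1)$. Apply the characters $\delta_i$ and $\det\pi_i$ for $i\leq n$. They kill $g$, $U_n(S)$ and the elementary matrices, so $t_i=t_i'=1$. Thus the image $\bar g$ of $g$ lies in $E_3(\bar A_n\otimes S)$.

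Let $E'$ be the subgroup generated by the $e_{ij}(z)$ with $z\in I_n(S)$. It is normal in $E_3(\bar A_n\otimes S)$. Indeed, the conjugate of such an $e_{ij}(z)$ by any $e_{kl}(z')$ lies in $E'$ if $(k,l)\neq(j,i)$. The remaining case reduces to this one by \eqref{comm}, because $I_n(S)=I_n(S)^2$. By \eqref{In} we can write $\bar g=g'g''$, where $g'\in E'$ and $g''$ is a product of elementary matrices over $\bigoplus Sb_i$. Applying the $\pi_i$ gives $g''=1$. So $\bar g\in E'$, as required.
\end{proof}

\subsection{Its representations}\label{reps}

\subsubsection{}
If $R$ is an $\mathbb F_p$-algebra for some prime $p$, let $G'$ be the Frobenius kernel of $G$. Otherwise let $G'=G$. In the first case the Frobenius kernel of $H$ has coordinate ring
$$Q=R[z_1,z_2,\dots]/(z_1^p,z_2^p,\dots),$$
and $R[G']$ is a retract of $Q$ as an augmented algebra. So $G'$ is flat in both cases. It is normal in $G$, and its Lie algebra is
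$$\mathfrak g=\{x\in M_3(\cA(R))\mid1+\eps x\in G(R[\eps])\},\qquad\eps^2=0,$$
with the commutator bracket. As $\mathfrak g$ contains $a_0E_{12}$, the group $G'$ is non-trivial.

\begin{lemma}\label{lie}
Let $\rho:G'\to\GL(P)$ be a representation on a finite free module. Then $\rho$ is trivial on $G'\cap U_n$ for some $n$, and $d\rho(zE_{ij})=0$ for all $z\in\cI(R)$ and $i\neq j$.
\end{lemma}
\begin{proof}
Lift the matrix coefficients of $\rho$ to $R[H]$. For some $n$ the lifts are functions of $g_{n-1}$ alone, and this proves the first claim.

Let $\fa$ be the set of $z\in\cI(R)$ with $d\rho(zE_{ij})=0$ for all $i\neq j$. By \eqref{comm} it is a two-sided ideal of the non-unital algebra $\cI(R)$. It contains the kernel of $\cI(R)\to\bar A_n$, and hence $a_m$ for $m>n$. We show that $a_{m+1}\in\fa$ implies $a_m\in\fa$.

Each of the elements $r_1,\dots,r_d\in A_m$ has the form $ya_{m+1}x$ with $x,y\in\cI(R)$, so it lies in $\fa$. Let $x_j,y_i\in A_m\cap\cI(R)$ be the generators used to define $A_m$, and let $k,h,l$ be distinct indices. Since $r_1,\dots,r_d\in\fa$, the assignments
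$$\alpha(\mu_i)=d\rho(y_iE_{kh}),\qquad\alpha'(\nu_j)=d\rho(x_jE_{hl})$$
define linear maps $\alpha:M\to\End(P)$ and $\alpha':N\to\End(P)$. By \eqref{comm},
$$[\alpha(\mu),\alpha'(\nu)]=\beta(\mu,\nu)\,d\rho(a_mE_{kl}).$$
If an entry of $d\rho(a_mE_{kl})$ were a unit, we would have $\beta(\mu,\nu)=\lambda([\alpha(\mu),\alpha'(\nu)])$ for a linear form $\lambda$ on $\End(P)$. The map $N\to M^\vee$ would factor through $\End(P)$, contrary to \ref{pairing}. So the entries of the six matrices $d\rho(a_mE_{kl})$ generate a proper ideal of $R$. By \eqref{comm} this ideal equals its square, so it vanishes by Nakayama's lemma. Thus $a_m\in\fa$.

Hence $\fa$ contains all $a_m$. With them it contains the elements $(za_m)a_m(a_mz')$ for $z,z'\in\cA(R)$. By \eqref{In} it maps onto $I_n(R)$, and so $\fa=\cI(R)$.
\end{proof}

\begin{lemma}\label{sl3}
Suppose that no prime number is zero in the local ring $R$. If a representation $\rho$ of $\SL_3$ on a finite free module $P$ satisfies $d\rho(E_{ij})=0$ for all $i\neq j$, then the root subgroups act trivially.
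\end{lemma}
\begin{proof}
Write $P=\bigoplus P_\lambda$ for the weight decomposition, and $\sum_it^iX_\alpha^{(i)}$ for the action of the root subgroup of $\alpha$. Since $X_\alpha^{(i)}P_\lambda\subset P_{\lambda+i\alpha}$, it suffices to show that all weights are zero. Suppose they are not.

The operator $H_\alpha=[X^{(1)}_\alpha,X^{(1)}_{-\alpha}]$ vanishes, so the integers $\langle\lambda,\alpha^\vee\rangle$ vanish in $R$ for each weight $\lambda$. Hence the residue characteristic is a prime $p$ which divides all weights. Let $q\geq p$ be the largest power of $p$ dividing all weights. The roots are primitive in the weight lattice, so $X_\alpha^{(i)}=0$ for $0<i<q$. Consequently
$$\binom{q}{q/p}X_\alpha^{(q)}=X_\alpha^{(q/p)}X_\alpha^{(q-q/p)}=0.$$
The binomial coefficient has $p$-adic valuation one, and $p\neq0$ in $R$. So $X_\alpha^{(q)}$ vanishes over the residue field. Now use the commutation formula \cite[26.2]{Hu}
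$$X_\alpha^{(q)}X_{-\alpha}^{(q)}=\sum_{j=0}^qX_{-\alpha}^{(q-j)}\binom{H_\alpha-2q+2j}{j}X_\alpha^{(q-j)},$$
where the binomial operators are evaluated on the integral weights. Over the residue field it says that $p$ divides $\binom{\langle\lambda,\alpha^\vee\rangle}{q}$ for each weight $\lambda$. This integer is congruent to $\langle\lambda,\alpha^\vee\rangle/q$ modulo $p$. So $pq$ divides all weights, a contradiction.
\end{proof}

\begin{proposition}\label{invisible}
The group scheme $G'$ is invisible.
\end{proposition}
\begin{proof}
Let $\rho$ and $n$ be as in Lemma \ref{lie}.

Suppose first that no prime is zero in $R$, so that $G'=G$. Apply Lemma \ref{sl3} to the homomorphisms $\SL_3\to G$, $h\mapsto1+(h-1)a_m$. We find that $\rho(e_{ij}(a_m))=1$. For any $S$, the elements $z\in\cI(S)$ with $\rho(e_{ij}(z))=1$ for all $i\neq j$ form a two-sided ideal of $\cI(S)$, by \eqref{comm}. It contains all $a_m$ and the kernel of $\cI(S)\to I_n(S)$. As in Lemma \ref{lie}, it equals $\cI(S)$. By Lemma \ref{gen}, $\rho$ is trivial on $G(S)$ for local $S$. Taking for $S$ the local rings of $G$, we see that $\rho$ is trivial.

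Now let $R$ be an $\mathbb F_p$-algebra. We first show that $d\rho=0$. Let $x\in\mathfrak g$, and apply Lemma \ref{gen} with $S=R[\eps]$. Modulo $U_n$, the element $1+\eps x$ is a product of matrices $e_{ij}(z+\eps z')$ with $z,z'\in\cI(R)$. Rewrite this product as $ww_0$, where $w_0\in G(R)$ and $w$ is a product of $G(R)$-conjugates of matrices $e_{ij}(\eps z')$. Reduction modulo $\eps$ shows that $w_0\in U_n(R)$. So $1+\eps x$ and $w$ are points of $G'$ which agree modulo $U_n$. Lemma \ref{lie}, applied to the conjugates of $\rho$ by elements of $G(R)$, gives $\rho(w)=1$. Hence $d\rho(x)=0$.

Let $\fn$ be the augmentation ideal of $R[G']$. The module $\fn/\fn^2$ is a direct summand of a free module, and every linear form on it kills the entries of $\rho-1$. So these entries lie in $\fn^2$. Thus $\rho$ kills the kernel of $G'(S[\eps])\to G'(S)$ for every $S$. Take $S=Q$ and regard $R[G']$ as a subalgebra of $Q$. The points $f\mapsto f$ and $f\mapsto f+\eps\,\partial f/\partial z_i$ of $G'(Q[\eps])$ have the same image under $\rho$. So the entries of $\rho$ are killed by all $\partial/\partial z_i$. Such elements of $Q$ are constants, and $\rho$ is trivial.
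\end{proof}

\subsection{Proofs of the main results}\label{conclusion}

\subsubsection{Proof of Theorem \ref{main}}
If $R$ has weak dimension greater than two, so has one of its local rings. Proposition \ref{invisible} and Lemma \ref{loc} then give an invisible group scheme. Together with Proposition \ref{idem}, this proves (ii).

Suppose that the duality holds. Then (Id) holds by (ii). The finite projective modules, being the representations of the trivial group, form a Tannakian lattice. By \ref{kernels}, $R$ is coherent of weak dimension at most two.

Conversely, assume the three conditions and let $G$ be flat. The kernel of a morphism in $\repo(G)$ is a subcomodule, and it is finite projective by \ref{kernels}. So $\repo(G)$ is a Tannakian lattice. By Lemma \ref{pierce} and Proposition \ref{recon}, $G$ is reconstructible.\hfill$\Box$

\subsubsection{Proof of Theorem \ref{proalg} and Corollary \ref{dich}}
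The first claim of the theorem follows from \ref{aut}, Lemma \ref{pierce} and Proposition \ref{recon}. The second then follows from \ref{kernels} and Proposition \ref{recog}. In the corollary, (a) clearly implies (b), and (b) implies (c) by Theorem \ref{main}(ii). Under (c), one of the two cases of Lemma \ref{pierce} applies, and Proposition \ref{recon} gives (a).\hfill$\Box$

\section{A non-coherent domain of weak dimension two}\label{S5}

\subsection{The base ring}

The following result shows that the hypothesis of Corollary \ref{dich} cannot be removed.

\begin{theorem}\label{noncoh}
There is a domain $R$, whose local rings are regular Noetherian of dimension at most two, which carries an invisible group scheme with generic fiber $\SL_2$.
\end{theorem}

Such a ring has weak dimension at most two, and it satisfies (Id) by Lemma \ref{discrete}. Tannakian duality holds over each of its local rings.

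\subsubsection{}\label{chain}
We start from a variant of the connected, non-integral scheme with integral local rings in \cite[Tag~0568]{St}. Let $k=\mathbb Q$ and
$$A=k[s_r\mid r\in\mathbb Q]\big/\big((1-s_r)s_{r'}\mid r<r'\big).$$
The analogous ring on finitely many variables defines a connected chain of affine lines. Hence $A$ has no non-trivial idempotent, and $\Spec A$ is connected.

For $t\in[-\infty,\infty]$, let $\fv_t$ be the ideal generated by the $1-s_r$ with $r<t$ and the $s_r$ with $r>t$. Then $A/\fv_t$ is $k[s_t]$ if $t\in\mathbb Q$, and $k$ otherwise. For a prime $\fq$ put $t(\fq)=\sup\{r\mid s_r\notin\fq\}$. If $r<t(\fq)$, some $s_{r'}$ with $r'>r$ is a unit at $\fq$. If $r>t(\fq)$, some $1-s_{r'}$ with $r'<r$ is a unit at $\fq$. The relations therefore give $\fv_{t(\fq)}A_\fq=0$. In particular $A_\fq$ is a domain.

\subsubsection{}
We realize $\Spec A$ as a divisor in an integral scheme. For this we use algebraically independent power series, a standard device in the construction of local rings, cf.\ \cite{HRW}. Choose $\tau_r\in fk[[f]]$, $r\in\mathbb Q$, algebraically independent over $k(f)$. Put
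$$W=A\otimes_kk[[f]],\qquad x_r=s_r+\tau_r,\qquad\Pi=k(f)[x_r\mid r\in\mathbb Q]\subset W[1/f].$$
By \ref{chain}, each local ring $W_{\mathfrak P}$ is a localization of $k[[f]][s_t]$ or of $k[[f]]$, for some $t$. In it, $x_r$ equals $\tau_r+1$ for $r<t$ and $\tau_r$ for $r>t$. If $f\notin\mathfrak P$, the images of all the $x_r$ are algebraically independent over $k(f)$. So $\Pi$ is a polynomial ring. Moreover the domain $W_{\mathfrak P}$ then contains the localization $k(f)(x_r\mid r\neq t)[x_t]$ of $\Pi$, where $x_t$ is omitted if $t\notin\mathbb Q$. This is a principal ideal domain. It follows that $W[1/f]$ is flat over $\Pi$.

Let $R_0=\Pi\cap W$. This is a domain with $R_0[1/f]=\Pi$ and $R_0/fR_0=W/fW=A$. We claim that $W$ is flat over $R_0$. Since $f$ is a non-zero-divisor on both rings, the groups ${\rm Tor}^{R_0}_i(W,F)$, $i>0$, vanish if $fF=0$. Hence they vanish for all $f$-power torsion modules. They also vanish for $\Pi$-modules. For $F$ without $f$-torsion, use the sequence $0\to F\to F[1/f]\to F[1/f]/F\to0$. The general case follows by extension.

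Put $R=(1+fR_0)^{-1}R_0$. Every maximal ideal $\fm$ of $R$ contains $f$, so it corresponds to a maximal ideal of $R/fR=A$. We write $t(\fm)$ for its parameter. The ring $R_\fm$ has a flat local homomorphism to a local ring of $W$. By faithfully flat descent it is Noetherian and regular of dimension at most two \cite[Thm.~23.7]{Ma}. The element $f$ is prime in $R_\fm$, by \ref{chain}.

\subsection{The group scheme}

\subsubsection{}
Let $K$ be the fraction field of $R$. Let $I_0,I_1\subset R$ be the preimages of the ideals $(s_r\mid r>0)$ and $(1-s_r\mid r<1)$ of $A$. At $\fm$, the ideal $I_0$ is generated by $f$ if $t(\fm)\leq0$, and by $1$ otherwise. The ideal $I_1$ is generated by $f$ if $t(\fm)\geq1$, and by $1$ otherwise. Put
$$L=R[a,\ d,\ I_1b,\ f^{-1}I_0c]\ \subset\ K[a,b,c,d]/(ad-bc-1)=K[\SL_2].$$
Then $L_\fm$ is generated by $a,d,b',c'$, with the relation $ad-gb'c'=1$, where
$$(b',c',g)=\begin{cases}(b,\ c,\ 1)&\text{if }t(\fm)\leq0,\\ (b,\ c/f,\ f)&\text{if }0<t(\fm)<1,\\ (fb,\ c/f,\ 1)&\text{if }t(\fm)\geq1.\end{cases}$$
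The monomials not divisible by $ad$ form a basis of $L_\fm$, so $L$ is flat. The formulas for matrix multiplication and inversion show that each $L_\fm$ is a Hopf $R_\fm$-subalgebra. Hence $G=\Spec L$ is a flat group scheme. It contains the diagonal torus $\mathbf G_m$, and it equals $\SL_2$ over $R[1/f]$.

\subsubsection{Proof of Theorem \ref{noncoh}}
Let $P=\bigoplus P_n$ be a finite projective representation of $G$, decomposed under the torus. Fix $n$ with $P_n\neq0$, and let $r>0$ be the rank of $P_n$. The element $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of $G(R[1/f])$ maps $P_n[1/f]$ onto $P_{-n}[1/f]$. So
$$w(\det P_n)=\mathfrak d\cdot\det P_{-n}$$
for an invertible fractional ideal $\mathfrak d$ which becomes trivial over $R[1/f]$. As $f$ is prime in $R_\fm$, this ideal is generated by a power $f^\ell$ at $\fm$, and hence on a neighbourhood of $\fm$. The exponent $\ell$ is therefore a locally constant function on $\Spec A$. By connectedness it is constant.

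If $t(\fm)\leq0$, then $w\in G(R_\fm)$, so $\ell=0$. If $t(\fm)\geq1$, then $w\cdot\diag(f,f^{-1})\in G(R_\fm)$, so $\ell=-nr$. Maximal ideals of both kinds exist, and hence $n=0$. Thus the torus acts trivially on $P\otimes K$. Then so does $\SL_2$, and by flatness $G$ acts trivially on $P$.\hfill$\Box$

\begin{question}
Over which non-coherent rings of weak dimension two is every flat affine group scheme reconstructible? Theorem \ref{main}(ii) gives a necessary condition and Proposition \ref{recon} a sufficient one.
\end{question}

\end{document}
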